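\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{maintheorem}{Main Theorem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hW}{\widehat W}
\newcommand{\tR}{\widetilde R}
\newcommand{\tmu}{\widetilde\mu}
\newcommand{\PP}{\widehat{\mathscr P}{}'_+}
\newcommand{\II}{\widehat{\mathscr I}}
\newcommand{\XX}{\mathscr X}
\newcommand{\HH}{\mathcal H\kern-5.2pt\mathcal H}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\ct}{\operatorname{ct}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\rmk}{\smallskip\noindent{\bf Comment.\ }}

\title[Proportionality of the affine symmetrizers]
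{A short proof of the proportionality\\ of the affine symmetrizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cherednik and Ma showed that the sum of the Demazure--Lusztig operators
over an extended affine Weyl group is proportional to the Satake-type
symmetrizer. We give a short proof of this theorem for every reduced
root system, with its ranges of absolute convergence. The identity of
formal series comes from one induction on the length and needs no DAHA
theory. The sharp range $\Re k<1/h$ comes from an exponential bound for
the individual terms, which we deduce from one relation for the
$Y$-intertwiners.
\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{\sc Introduction}

\subsection{\bf Objectives and main results}
The key result of \cite{CM} compares two infinite sums over an affine
Weyl group. Both are invariant under the affine Hecke algebra, so one
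expects them to be proportional. The difficulty is to show that the
first sum exists, formally and analytically. We do this by two
estimates for its terms, Lemma \ref{ORDER} and Theorem \ref{DECAY}.

\subsubsection{\sf The two symmetrizers}
Let $R\subset\R^n$ be a reduced irreducible root system with simple
roots $\al_1,\dots,\al_n$, maximal root $\theta$, where
$(\theta,\theta)=2$, and Coxeter number $h=1+\hgt\theta$. The symbols
$W,w_0,\rho,Q,P,Q^\vee,P^\vee,\om_i^\vee$ have their usual meaning, and
$a_+,a_-$ are the dominant and antidominant elements of $W(a)$.

The affine roots form the set $\tR=\{[\al,j]\mid\al\in R,\ j\in\Z\}$,
and $\al_0=[-\theta,1]$. In the group
$\hW=W\ltimes P^\vee=\Pi\ltimes\langle s_0,\dots,s_n\rangle$, the
translations act by $b[z,\zeta]=[z,\zeta-(b,z)]$. The length $l(w)$ is
the cardinality of $\Lambda(w)=\tR_+\cap w^{-1}(\tR_-)$. One has
$l(b)=2(\rho,b_+)$, so the series
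$\widehat P(\tau)=\sum_{w\in\hW}\tau^{l(w)}$ converges for $|\tau|<1$.

Let $\XX$ be the span of the monomials $X_a$, $a\in P$. Put
$X_{[a,j]}=q^jX_a$ and let $\hW$ act on the indices. The affine Hecke
algebra acts through $\Pi$ and
\[
T_i=t^{1/2}s_i+\frac{t^{1/2}-t^{-1/2}}{X_{\al_i}-1}\,(s_i-1),
\qquad 0\le i\le n.
\]
As usual, $T_w$ is defined by a reduced decomposition of $w$, and
$Y_{b-c}=T_bT_c^{-1}$ for $b,c\in P_+^\vee$. We set
\[
\tau=t^{-1},\qquad G_w=t^{-l(w)/2}\,T_{w^{-1}}^{-1},\qquad
c_\be=\frac{1-\tau X_\be}{1-X_\be}\quad(\be\in\tR).
\]
Then $G_{ww'}=G_wG_{w'}$ when the lengths add, $G_\pi=\pi$ for
$\pi\in\Pi$, and $G_w(1)=\tau^{l(w)}$. For $G_i=G_{s_i}$,
\begin{equation}\label{Gi}
1+G_i=(1+s_i)\circ c_{\al_i},\qquad (1+G_i)\,G_i=\tau\,(1+G_i).
\end{equation}
The two symmetrizers are
\[
\PP=\sum_{w\in\hW}G_w,\qquad \II=\sum_{v\in\hW}v\circ\tmu,
\qquad\text{where }\ \tmu=\prod_{\be\in\tR_+}c_\be .
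\]

We write operators as $A=\sum_v[A]_v\,v$, with the functions on the
left. Since $c_{-\be}=(\tau-X_\be)/(1-X_\be)$, the coefficient
$[\II]_v$ equals
\begin{equation}\label{vmu}
v(\tmu)=\prod_{\be>0}c_{v(\be)}
=\tmu\prod_{\be\in\Lambda(v^{-1})}\frac{\tau-X_\be}{1-\tau X_\be}\,.
\end{equation}
All coefficients will be expanded in the variables $\xi_i=X_{\al_i}$,
$0\le i\le n$. For $\be>0$, the monomial $X_\be$ has degree $\hgt\be$
in these variables, and $q=\xi_0X_\theta$ has degree $h$. Both $c_\be$
and $c_{-\be}$ lie in $\Z[\tau][[\xi]]$. The {\em constant term} of a
series is the sum of its terms whose $\xi$-monomials are powers of $q$.
By $\ct(\tau)\in\Z[\tau][[q]]$ we denote the constant term of
$1/\tmu$, which is the function $\mu(X;q,t^{-1})$ of \cite{CM}.

\subsubsection{\sf The proportionality theorem}
In parts (ii)--(iv) below, $q$ and $t$ are nonzero complex numbers,
$|q|<1$, a value of $\log q$ is fixed, and $X_a=q^{(x,a)}$ for
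$x\in\C^n$. We define $\ka\in\R$ by $|t|=|q|^\ka$. A point is
{\em regular} if $X_\be\ne1$ there for all $\be\in\tR$. When $0<q<1$ and
$t=q^k$, one has $\ka=\Re k$, and $|q^\ell|<1$ means $\Re\ell>0$.

\begin{maintheorem}
The identity $\ \PP=\ct(\tau)\,\II\ $ holds in each of the following
senses.

(i) {\sf Formal coefficients.} For every $v\in\hW$, the series
$\sum_w[G_w]_v$ converges $\xi$-adically in $\Z[\tau][[\xi]]$ to
$\ct(\tau)\,v(\tmu)$.

(ii) {\sf Analytic coefficients.} If $\ka<1/h$, the same series
converges to $\ct(\tau)\,v(\tmu)$ absolutely and uniformly on compact
sets of regular points.

(iii) {\sf Positive levels.} Let $f\in\XX q^{\ell x^2/2}$, where
$\ell\in\C$ and $|q^\ell|<1$. At regular points, $\II(f)$ converges
absolutely for any $t$. If $\ka<1/h$, then so does $\PP(f)$, and
$\PP(f)=\ct(\tau)\II(f)$. The absolute convergence of $\PP(f)$ extends
to any open set where all $G_w(f)$ are holomorphic.

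(iv) {\sf Level zero.} Let $V\subset\XX$ be spanned by the $X_a$ with
\[
(2\ka\rho+a_+,\om_i^\vee)<0\quad\text{for }\ i=1,\dots,n.
\]
For $f\in V$, the series $\PP(f)$ converges absolutely, so does
$\II(f)$ at regular points, and $\PP(f)=\ct(\tau)\II(f)$. This includes
the Macdonald polynomials $E_{a'}$, $a'\in W(a)$, if $X_a\in V$. If
$X_a\notin V$, then $\PP(E_{a_-})$ does not converge absolutely.
(Both claims assume that these polynomials are defined.)
\end{maintheorem}

In the numbering of the arXiv version of \cite{CM}, part (i) is Theorem
2.17 together with the existence of $\PP$ from Theorem 2.2. Parts (ii),
(iii), (iv) are Theorems 2.9, 2.11, 2.6. Two restrictions made there are
not needed: $|q|$ does not have to be small in (ii), and $R$ does not
have to be simply-laced in (iii).

\subsection{\bf Relation to earlier work}

\subsubsection{\sf Known proofs}
In \cite{CM}, the existence of $\PP$ rests on a long analysis of
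subwords of reduced decompositions (Lemma 2.19). The formal identity was
revisited by Braverman, Kazhdan and Patnaik \cite{BKP}. It was extended
to Kac--Moody root systems by Bardy-Panse, Gaussent and Rousseau
\cite[\S5]{BGR}, who work with masures, and by Patnaik and Pusk\'as
\cite[\S3]{PP}. The latter proof is algebraic and is the closest to our
Section \ref{sec:formal}. It constructs the sum in a larger completion,
proves the proportionality there, and then uses a theorem of Viswanath
to see that the coefficients are polynomial in $\tau$. Lemma \ref{ORDER}
gives the existence and the polynomiality at once.

These Kac--Moody results concern formal series. The range $\Re k<1/h$ is
obtained in \cite{CM} from the position of the first pole of
$\ct(t^{-1})$; see also \cite[\S4]{CH} for twisted root systems. That
pole governs the Taylor series of the sum in $t^{-1}$. Absolute
convergence over $\hW$ requires information on the separate terms, and
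Theorem \ref{DECAY} provides it. We have not found this bound in the
literature.

\subsubsection{\sf Borrowed ideas}
The deduction of proportionality from invariance follows
\cite[\S5.5]{M2} and \cite{CM}. Lemma \ref{MACD} is Macdonald's identity
\cite{M1}; we include its proof, which is essentially the one in
\cite[\S3]{MPW}. The recursion in Lemma \ref{ORDER} is that of alcove
walks \cite{Ra}, and a bound for the length by twice a height is known
from $p$-adic loop groups \cite{BGKP}. Lemma \ref{INTER} is a form of
the product formula for Cherednik's intertwiners \cite{C2}. Lemma
\ref{EIGEN} uses the projection familiar from the Langlands
classification; a related convexity statement is in \cite{CKM}.

Beyond the basics of root systems and Hecke algebras, the proof quotes
three standard results. Parts (ii) and (iii) use the DAHA duality. Part
(iv) uses the triangularity of the $Y$-operators and Bott's formula for
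$\widehat P(\tau)$. Part (i) uses none of them. No result of \cite{CM}
is used, nor is the product formula for $\ct(\tau)$.

\section{\sc The formal theory}\label{sec:formal}

\subsection{\bf Existence of the coefficients}
Let $\ord g$ be the lowest total degree in $\xi$ occurring in a series
$g$. Let $\mathfrak m$ be the ideal generated by
$\tau,\xi_0,\dots,\xi_n$; its nonpositive powers are the whole ring.

We recall two facts about $\be\in\tR_+$. First, $l(s_\be y)>l(y)$ if
$y^{-1}(\be)>0$. Second, $l(s_\be)<2\hgt\be$. The second follows by
induction, since some $s_i$ lowers the height of a nonsimple $\be$.

\begin{lemma}\label{ORDER}
For all $u,v,w\in\hW$,
\[
\ord\,[uG_w]_v\ \ge\ \frac{l(uw)-l(v)}2,\qquad
[uG_w]_v\in\mathfrak m^{\,l(v)-l(u)}.
\]
\end{lemma}

\begin{proof}
We use induction on $l(w)$. If $l(w)=0$, then $uG_w=uw$ and both claims
are clear. Otherwise let $w=s_iw'$ with $l(w')<l(w)$, and put
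$\be=u(\al_i)$. By \eqref{Gi},
\[
uG_w=c_{-\be}\cdot us_iG_{w'}+(c_\be-1)\cdot uG_{w'}.
\]
The first summand satisfies the bound for the order, because
$us_iw'=uw$. For the second, note that $uw'=s_\be uw$.

If $\be<0$, then $(uw)^{-1}(-\be)=-w^{-1}(\al_i)>0$. Hence
$l(uw')>l(uw)$, and the bound holds.

If $\be>0$, then $l(uw')>l(uw)-2\hgt\be$. This loss is compensated by
the factor $c_\be-1=(1-\tau)X_\be/(1-X_\be)$, which has order
$\hgt\be$.

The second claim follows from the same formula: if $l(us_i)>l(u)$, then
$\be>0$ and $c_{-\be}\in\mathfrak m$.
\end{proof}

\subsection{\bf The proportionality}

\subsubsection{\sf Macdonald's identity}
By \eqref{vmu}, $v(\tmu)\in\mathfrak m^{l(v)}$. Therefore
$J=\sum_vv(\tmu)$ is an element of $\Z[[\tau,\xi]]$.

\begin{lemma}\label{MACD}
$\ct(\tau)\,J=\widehat P(\tau)$.
\end{lemma}

\begin{proof}
Fix $i$ and let $l(s_iv)>l(v)$. Then $v(\tmu)=c_{\al_i}g$, where $g$ is
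a series in the $X_\be$ with $\be\in\tR_+\setminus\{\al_i\}$. These
roots are permuted by $s_i$, so
$v(\tmu)+s_iv(\tmu)=(1+G_i)(g)$, where the operator is applied monomial
by monomial. It takes each monomial to an $s_i$-invariant Laurent
polynomial. Thus the set of monomials occurring in $J$ is stable under
all $s_i$, and hence under $Q^\vee$. If it contained $q^jX_a$ with
$a\ne0$, then a translation would produce a negative power of $\xi_0$.
So $J\in\Z[[\tau,q]]$.

Now take the constant term in
\[
J/\tmu=\sum_v\prod_{\be\in\Lambda(v^{-1})}
\frac{\tau-X_\be}{1-\tau X_\be}\,.
\]
On the left we get $\ct(\tau)J$. The element $v^{-1}$ fixes $q$ and
makes all $\be\in\Lambda(v^{-1})$ negative, so no nonempty product of
the corresponding $X_\be$ is a power of $q$. The summand for $v$
therefore contributes $\tau^{l(v)}$.
\end{proof}

\subsubsection{\sf Proof of part (i)}
By Lemma \ref{ORDER} for $u=\mathrm{id}$, the sums $F_v=\sum_w[G_w]_v$
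exist in $\Z[\tau][[\xi]]$.

Pairing $w$ with $ws_i$, we write $\PP$ as a sum of operators
$G_w(1+G_i)=G_w(1+s_i)\circ c_{\al_i}$. The coefficients of
$G_w(1+s_i)$ at $v$ and $vs_i$ are equal. Hence
\[
c_{\be}\,F_{vs_i}=c_{-\be}\,F_v\quad\text{for }\ \be=v(\al_i).
\]
Also $F_{v\pi}=F_v$ for $\pi\in\Pi$. The series $v(\tmu)$ satisfy the
same relations, so $F_v=M\,v(\tmu)$ for all $v$, where
$M=F_{\mathrm{id}}/\tmu$.

By the two claims of Lemma \ref{ORDER}, each power of $\mathfrak m$
contains all but finitely many of the $[G_w]_v$. We can thus sum them in
either order:
\[
MJ=\sum_vF_v=\sum_wG_w(1)=\widehat P(\tau).
\]
Lemma \ref{MACD} gives $M=\ct(\tau)$.\qed

\section{\sc Absolute convergence}

\subsection{\bf Using the Y-operators}

\subsubsection{\sf Reduction to translations}
For $w\in\hW$, let $b$ be the element of $P_+^\vee$ in $Ww^{-1}W$. The
relations $T_{s_iy}=T_i^{\pm1}T_y$ and $T_{ys_i}=T_yT_i^{\pm1}$ give
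\begin{equation}\label{cartan}
G_w=\tau^{l(w)/2}\,H\,Y_b^{-1}H',\qquad |l(w)-2(\rho,b)|\le2l(w_0),
\end{equation}
where $H$ and $H'$ are products of at most $l(w_0)$ factors
$T_i^{\pm1}$ with $i>0$.

Let $R'=\{[\al^\vee,j]\mid\al\in R,\ j\in\Z\}$ be the affine root system
of $R^\vee$. For $\ga=[b,j]\in P^\vee\times\Z$, we set
\[
Z_\ga=q^j\,Y_b^{-1},\qquad \deg\ga=(\rho,b)+hj,
\]
and identify $b$ with $[b,0]$. The simple roots of $R'$ have degree $1$,
since $R^\vee$ also has Coxeter number $h$. We claim that
\begin{equation}\label{ordZ}
\ord\,[Z_\ga]_v\ \ge\ \deg\ga-l(v)/2\qquad\text{for }\ j\ge0.
\end{equation}
Indeed, write $b=b_1-b_2$ with $b_1,b_2$ dominant. Then $Y_b^{-1}$ is a
scalar multiple of $T_{b_2}G_{-b_1}$. Since $T_iG_w$ lies in the span of
$G_w$ and $G_{s_iw}$, this is a combination of operators $G_w$ with
$l(w)\ge l(b_1)-l(b_2)=2(\rho,b)$. Now apply Lemma \ref{ORDER}.

\subsubsection{\sf The intertwining relation}
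The double affine Hecke algebra $\HH(R)$ is the algebra of operators
generated by $T_0,\dots,T_n$, $\Pi$ and the $X_a$. Its scalars are the
rational functions of $t^{1/2}$ and of a suitable root of $q$. We need
Cherednik's duality theorem; see \cite[\S\S3.5, 4.7]{M2}, case (1.4.1).

\smallskip
{\em There is an anti-isomorphism $\varphi:\HH(R^\vee)\to\HH(R)$ that
fixes the scalars and $T_1,\dots,T_n$, and sends $X_b\mapsto Y_b^{-1}$
for $b\in P^\vee$ and $Y_a\mapsto X_a^{-1}$ for $a\in P$.}
\smallskip

In particular, $\varphi(X_\ga)=Z_\ga$ and
$\varphi(T_0)=T_{s_\vartheta}^{-1}X_\vartheta^{-1}$, where
$\vartheta^\vee$ is the maximal root of $R^\vee$. For a finite set
$S\subset R'_+$, put
\[
D_S=\prod_{\be\in S}(1-tZ_\be)(1-\tau Z_\be).
\]

\begin{lemma}\label{INTER}
Let $a\in Q$. For every sufficiently large finite $S\subset R'_+$, there
are operators $A,B$ such that
\[
D_S\,Z_b=q^{(a,b)}\,A\,Z_b\,B\quad\text{for all }\ b\in P^\vee.
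\]
They are polynomials in the $T_i$, $\pi\in\Pi$, $X_\al$ $(\al\in R)$,
$q^{\pm1}$ and $t^{\pm1/2}$.
\end{lemma}

\begin{proof}
We calculate in $\HH(R^\vee)$. Let $\be_0,\dots,\be_n$ be the simple
roots of $R'$. By \eqref{Gi}, this algebra contains
\begin{align*}
B_i&=s_i\circ(1-\tau X_{\be_i})
=(1+G_i)\circ(1-X_{\be_i})-(1-\tau X_{\be_i}),\\
A_i&=(1-tX_{\be_i})\circ s_i=-tX_{\be_i}B_i .
\end{align*}
Let $u=s_{i_m}\cdots s_{i_1}$ be a reduced decomposition of the
translation by $-a$, and let
$S=\Lambda(u)=\{\be_{i_1},\,s_{i_1}(\be_{i_2}),\dots\}$. Then
\[
A_{i_1}\cdots A_{i_m}=\prod_{\be\in S}(1-tX_\be)\circ u^{-1},\quad
B_{i_m}\cdots B_{i_1}=u\circ\prod_{\be\in S}(1-\tau X_\be).
\]
Placing $X_{u(b)}=q^{(a,b)}X_b$ between these two products, we obtain
$X_b\prod_{\be\in S}(1-tX_\be)(1-\tau X_\be)$. Now apply $\varphi$. If
$S$ is enlarged, the additional factors of $D_S$ can be included in $A$.
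\end{proof}

\rmk
For $A_1$ and $Z=Y^{-1}$, the same calculation with $u=s_0$ gives
\[
(1-tqZ^{-2})(1-\tau qZ^{-2})\,Z^m=q^m\,A\,Z^{-m}B.
\]
This is a linear recurrence for the coefficients of $Z^m$, with the
characteristic roots $Z^2=t^{\pm1}q$ and a small factor on the right. It
suggests the threshold $|\tau^2q|<1$ for the decay of $\tau^{m/2}Z^m$.
Below we solve such recurrences by dividing by $D_S$.

\subsection{\bf The main estimate}

\subsubsection{\sf From series to functions}
We now treat $\xi\in\C^{n+1}$ as the variable, so that $q$ varies too.
For $r\ge1$, let
\[
\Omega_r=\{\xi\mid\ |q|<r^{-h},\ X_\be\ne1\text{ for all }\be\in\tR_+\},
\quad\Omega_r^*=\Omega_r\cap\{q\ne0\}.
\]
The series $\sum_{\be>0}|X_\be|$ converges locally uniformly for
$|q|<1$. Hence both sets are complements of analytic hypersurfaces in a
star-shaped domain, and so they are connected. The set $\Omega_r^*$ is
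$W$-stable. On a compact subset of $\Omega_r$, the functions $c_\be$
$(\be\in\tR)$ have a common bound. More exactly, if $|\tau|\le\sigma$
and $\sigma>0$, then $|c_\be|\le1+C|X_\be|$ and
$|c_{-\be}|\le\sigma(1+C|X_\be|)$ for $\be>0$. Therefore $v(\tmu)$ is
holomorphic on $\Omega_r$, and on compact subsets
\begin{equation}\label{mubound}
|v(\tmu)|\le C\sigma^{l(v)}\quad\text{for }\ |\tau|\le\sigma .
\end{equation}

Call a connected open set $U$ {\em admissible} if its closure is a
compact subset of $\Omega_r^*$ and it contains the torus
$\{|\xi_i|=1/(2r)\text{ for all }i\}$. Every compact subset of
$\Omega_r^*$ lies in an admissible set.

\begin{lemma}\label{TRANSFER}
Let $g,g_1,g_2,\dots$ be holomorphic on $\Omega_r$, and let
$g=\sum g_j$ hold $\xi$-adically for their Taylor series at $0$. If $U$
is admissible and $\sum\sup_U|g_j|<\infty$, then $g=\sum g_j$ on $U$.
\end{lemma}

\begin{proof}
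The closed polydisc $\{|\xi_i|\le1/(2r)\}$ lies in $\Omega_r$. By the
maximum principle, the series converges uniformly on it. Its sum there
has the same Taylor series as $g$. The interior of the polydisc meets
$U$, and $U$ is connected.
\end{proof}

\subsubsection{\sf Decay of the coefficients}

\begin{theorem}\label{DECAY}
Let $r\ge1$ and let $\mathcal K\subset\Omega_r^*$ be compact. There is a
constant $C$ such that
\[
\bigl|[G_w]_v\bigr|\ \le\ C^{\,1+l(v)}\,\bigl(r|q|^{1/h}\bigr)^{l(w)/2}
\]
on $\mathcal K$, for all $v,w\in\hW$ and all $|\tau|\le r$.
\end{theorem}

\begin{proof}
Since $[G_w]_v$ is a polynomial in $\tau$, the maximum principle allows
us to assume that $|\tau|=r$. Then $|t|\le r$ as well. Choose an
admissible $U\supset W(\mathcal K)$ and put $p=|q|^{1/h}$. Thus
$\sup_Urp<1$ and $\inf_Up>0$. The constants $C$ below may change from
line to line. They do not depend on $\xi\in U$, on $\tau$, or on
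$b,\ga,v,w$.

\smallskip
{\em A crude bound.} Let $\|b\|=\max_{i>0}|(b,\al_i)|$. The operator
$Z_b$ is a product of $O(\|b\|)$ factors $T_i^{\pm1}$ and $\pi$. Each
factor has at most two terms, and all $c_\be$ have a common bound on
$U$. So there is a constant $K$ such that, on $U$,
\[
\bigl|[uZ_b]_v\bigr|\le K^{\|b\|}\quad
\text{for all }\ u,v\in\hW,\ b\in P^\vee.
\]

{\em Multiplying by $D$.} Take an integer $N$ so large that
$(K|q|^N)^{\|b\|}\le p^{(\rho,b)}$ on $U$ for all $b$. Let $D=D_S$,
where $S$ serves all the $2n$ vectors $a=\pm N\al_i$ $(i>0)$ in Lemma
\ref{INTER}. Given $b$, one of these vectors has $(a,b)=N\|b\|$. For the
corresponding $A$ and $B$,
\[
[DZ_b]_v=q^{N\|b\|}\sum_{u,u'}[A]_u\ [uZ_b]_y\ y\bigl([B]_{u'}\bigr),
\qquad y=v(u')^{-1}.
\]
Here $u,u'$ run over a fixed finite set. Also
$|y([B]_{u'})|\le C^{1+l(v)}$, because $y$ permutes the $c_\be$ and
sends each $X_\al$ to some $q^jX_{\al'}$ with $|j|\le l(y)+1$. By the
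crude bound and the choice of $N$, we get
$|[DZ_b]_v|\le C^{1+l(v)}p^{(\rho,b)}$. Since $|q|=p^h$,
\begin{equation}\label{DZ}
\bigl|[DZ_\ga]_v\bigr|\le C^{\,1+l(v)}\,p^{\deg\ga}\quad
\text{on $U$, for all }\ \ga\in P^\vee\times\Z.
\end{equation}

{\em Dividing by $D$.} Expand $1/D=\sum_\ga d_\ga Z_\ga$ as a formal
product of geometric series; the $\ga$ are sums of roots from $S$. Each
of these roots has degree at least $1$, so
\[
\sum_\ga|d_\ga|\,s^{\deg\ga}\le(1-rs)^{-2|S|}\quad
\text{for }\ 0\le s<1/r.
\]
By \eqref{ordZ}, the identity
\[
[Z_b]_v=\sum_\ga d_\ga\,[DZ_{b+\ga}]_v
\]
holds $\xi$-adically. All its terms are holomorphic on $\Omega_r$. By
\eqref{DZ}, their suprema on $U$ are summable. Lemma \ref{TRANSFER}
shows that the identity holds on $U$, and \eqref{DZ} gives
\[
\bigl|[Y_b^{-1}]_v\bigr|\le C^{\,1+l(v)}\,p^{(\rho,b)}\quad
\text{on $U$, for all }\ b\in P^\vee.
\]

Finally, substitute this bound in \eqref{cartan}. The factors $H,H'$
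have bounded coefficients and involve only elements of $W$. They change
$l(v)$ by a bounded amount and move the point within
$W(\mathcal K)\subset U$. It remains to note that
$|\tau|^{l(w)/2}p^{(\rho,b)}\le C\,(rp)^{l(w)/2}$.
\end{proof}

\subsection{\bf Analytic proportionality}

\subsubsection{\sf Proof of part (ii)}
Let $r=\max(1,|\tau|)$. The condition $\ka<1/h$ means that
$r|q|^{1/h}<1$, so all regular points lie in $\Omega_r^*$. The function
$1/\tmu$ is holomorphic in the polydisc $\{|\xi_i|<1/r\}$, and
$\ct(\tau)$ is a subseries of its Taylor series. Hence $\ct(\tau)$
converges for $|q|<r^{-h}$, and $\ct(\tau)\,v(\tmu)$ is holomorphic on
$\Omega_r$. By Theorem \ref{DECAY},
\begin{equation}\label{sumw}
\sum_w\ \sup_{\mathcal K}\bigl|[G_w]_v\bigr|\le C^{\,1+l(v)}
\end{equation}
for every compact $\mathcal K\subset\Omega_r^*$. Part (i) and Lemma
\ref{TRANSFER} identify the sum.\qed

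\subsubsection{\sf Proof of part (iii)}
Due to the Gaussian, $|v(f)|\le Ce^{-\varepsilon l(v)^2}$ for some
$\varepsilon>0$, locally uniformly in $x$. So $\II(f)$ converges
absolutely by \eqref{mubound}. If $\ka<1/h$, then \eqref{sumw} gives
\[
\sum_{w,v}\ \sup\bigl|[G_w]_v\ v(f)\bigr|<\infty
\]
on every compact set of regular points. Summing the series
$\sum_{w,v}[G_w]_v\,v(f)$ first over $v$, we obtain $\PP(f)$. Summing it
first over $w$, we obtain $\ct(\tau)\II(f)$.

Any point is the center of an arbitrarily small complex disc whose
boundary consists of regular points. The maximum principle for $G_w(f)$
on this disc gives the last claim.\qed

\section{\sc The level-zero case}

\subsection{\bf The Y-eigenvalues}
Let $u_a$ be the shortest element of $W$ with $u_a(a)=a_-$. We need the
triangularity of the $Y$-operators; see \cite[\S\S4.6, 5.2]{M2}.

\smallskip
{\em For $\la\in P_+$, the span of the $X_a$ with $\la-a_+\in Q_+$ is
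stable under all $T_w$. For a suitable order of these monomials, all
$Y_b^{-1}$ are triangular, with the diagonal entry
$q^{(b,a)}t^{-(u_a(b),\rho)}$ at $X_a$. The polynomial $E_a$, when it is
defined, lies in this span and is an eigenvector with these
eigenvalues.}
\smallskip

The space $V$ is a finite sum of such spans. If $V\ne0$, then $\ka<0$,
that is, $|\tau|<1$. For $b\in P_+^\vee$, the diagonal entry of
$G_{-b}=\tau^{(\rho,b)}Y_b^{-1}$ at $X_a$ has absolute value
$|q|^{e(a,b)}$, where
\[
e(a,b)=(b,a)-\ka\,(b+u_a(b),\rho).
\]

\begin{lemma}\label{EIGEN}
If $X_a\in V$ and $0\ne b\in P_+^\vee$, then $e(a,b)>0$.
\end{lemma}

\begin{proof}
The case $a=0$ is clear, so let $a\ne0$. Put $\la=-a_-$ and
$b'=u_a(b)$. Then
\[
e(a,b)=-(b',\la)-\ka\,(b+b',\rho).
\]
Let $z$ be the point of the dominant cone nearest to $b'$. Then
$z=b'+\sum_{j\in I}m_j\al_j$ for a set $I\subset\{1,\dots,n\}$, where
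$m_j\ge0$ and $(z,\al_j)=0$ for $j\in I$. Let $w_I$ be the longest
element of $\langle s_j\mid j\in I\rangle$. It fixes $z$, and
$\rho+w_I(\rho)$ is orthogonal to these $\al_j$. Hence
\[
(b',\la)\le(z,\la),\qquad
2(z,\rho)=(b',\rho+w_I(\rho))\le(b'+b,\rho).
\]
Thus $e(a,b)\ge-(z,2\ka\rho+\la)=-(-w_0(z),2\ka\rho+a_+)$. If $z\ne0$,
this is positive by the definition of $V$.

If $z=0$, the same inequalities show that both terms of $e(a,b)$ are
nonnegative. The second vanishes only for $b'=w_0(b)$. In that case the
first is the inner product of two nonzero dominant vectors, and so it is
positive.
\end{proof}

\subsection{\bf Proof of part (iv)}

\subsubsection{\sf The convergence}
By Lemma \ref{EIGEN}, the commuting operators $G_{-\om_i^\vee}$ have
spectral radius less than $1$ in $V$. Hence the norms of $G_{-b}$ in $V$
are summable over $b\in P_+^\vee$. By \eqref{cartan}, the norms of $G_w$
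are summable over $\hW$.

For $v=ub$ with $u\in W$ and $b\in P^\vee$, the bound \eqref{mubound}
with $\sigma=|\tau|$ gives
\[
|v(\tmu X_a)|\le C\,|q|^{-(2\ka\rho+a_+,\,b_+)}.
\]
So $\II$ converges absolutely on $V$ at every regular point.

If $X_a\notin V$, then $e(a_-,b)=-(-w_0(b),2\ka\rho+a_+)\le0$ for some
$b=\om_i^\vee$. The terms $G_{-mb}(E_{a_-})$ then do not tend to zero as
$m\to\infty$.

\subsubsection{\sf The proportionality}
Let $0\ne f\in V$ and $g=\PP(f)\in V$. We calculate $\II(g)$ at a
regular point in two ways.

Pairing $w$ with $s_iw$ shows that $g\in(1+G_i)V$, so $s_i(g)=g$ by
\eqref{Gi}. Also $\pi(g)=g$ for $\pi\in\Pi$. Therefore $\II(g)=Jg$.

On the other hand, $\tmu/c_{\al_i}$ is $s_i$-invariant. Pairing $v$ with
$vs_i$, we write $\II$ as a sum of operators
$v\circ(\tmu/c_{\al_i})\circ(1+G_i)$. By \eqref{Gi},
$\II\,G_i=\tau\II$ on $V$, and clearly $\II\pi=\II$. Since $V$ is
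finite-dimensional, we can apply $\II$ to $g$ term by term. Thus
\[
Jg=\II(g)=\widehat P(\tau)\,\II(f).
\]

By \eqref{mubound}, the series $J$ converges locally uniformly on the
domain $\{|\tau|<1\}\times\Omega_1$, which contains the origin. So Lemma
\ref{MACD} holds there as an identity of holomorphic functions.
Multiplying the last formula by $\ct(\tau)$, we obtain
$\widehat P(\tau)\,g=\widehat P(\tau)\ct(\tau)\,\II(f)$. Finally, Bott's
formula \cite{Bo} in terms of the degrees $d_i$ of $W$,
\[
\widehat P(\tau)=|\Pi|\prod_{i=1}^n
\frac{1-\tau^{d_i}}{(1-\tau)(1-\tau^{d_i-1})}\,,
\]
shows that $\widehat P(\tau)\ne0$ for $|\tau|<1$.\qed

\section{\sc Concluding remarks}

\subsection{\bf Sharpness}
Macdonald's constant term conjecture, proved by Cherednik \cite{C1},
gives
\[
\ct(\tau)=\prod_{\al\in R_+}\prod_{j\ge1}
\frac{(1-\tau^{\hgt\al}q^j)^2}
{(1-\tau^{\hgt\al+1}q^j)(1-\tau^{\hgt\al-1}q^j)}\,.
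\]
This function has a pole at $\tau^hq=1$, so the constant $1/h$ in part
(ii) cannot be increased. The expression $(\theta,\rho)+1$ for the
Coxeter number in \cite{CM} must be read as $(\theta,\rho^\vee)+1$ if
$R$ is not simply-laced.

\subsection{\bf Integral levels and arbitrary t}
Let $\ell$ be a positive integer. Then $v(X_aq^{\ell x^2/2})$ is the
Gaussian times a monomial, possibly with fractional exponents, whose
degree in $\xi$ grows quadratically with $l(v)$. By Lemma \ref{ORDER},
the double series in the proof of part (iii) can be summed degree by
degree. Part (i) then gives $\PP(f)=\ct(\tau)\II(f)$ for
$f\in\XX q^{\ell x^2/2}$ as an identity of formal series, for
{\em every} $t\ne0$.

This is the sense in which we recover the supplementary level-one
statement \cite[Theorem 2.10(i)]{CM} when $\ka\ge1/h$. We make no claim
about absolute convergence over $\hW$ in that range. The explicit
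evaluation of the level-one sum is the separate Mehta--Macdonald
formula, which is not considered here.

\renewcommand\refname{\sc References}
\end{document}
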